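\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6.5in,9in}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{N}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Sharper sum-product type counterexamples: $AA+A+A$ and $AA+kA$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Roche-Newton, Schildkraut and Warren found arbitrarily large finite sets $A\subseteq\R$ with $|AA+A+A|\le |A|^{2-c}$, for an unspecified $c>0$. We construct arbitrarily large sets with
$$|AA+A+A|\le |A|^{1.99}.$$
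We also determine, up to a constant factor, the best possible power saving for $AA+kA$: it has order $1/\log\log k$.
\end{abstract}

\maketitle

\section*{Introduction}

Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} used number fields of large degree to disprove the sum-product conjecture over $\R$, and it is natural to ask how badly this conjecture and its relatives fail. For $\max\{|A+A|,|AA|\}$, Zhang, Zeng and Wang \cite{ZZW} reached the exponent $1.95835$, and Jia and Shen \cite{JS} have reached $1.897789$.

Those bounds give no control of $AA+A$, in which the two operations are combined. Stevens and Warren \cite{SW} proved that $|AA+A|\ge |A|^{\frac32+\frac3{170}-o(1)}$ for $A\subset\R$, while Roche-Newton, Ruzsa, Shen and Shkredov \cite{RRSS} found sets with $|AA+A|=o(|A|^2)$. A power saving was obtained by Roche-Newton, Schildkraut and Warren \cite{RSW}, whose main theorem gives $|AA+A+A|\le|A|^{2-c}$, and by Lavine \cite{Lavine}, who treated all monic Minkowski polynomials. No value of $c$ is given in \cite{RSW}, and we know of none in later work. The sets used there are those of \cite{BSSZ}, where the saving computed for $\max\{|A+A|,|AA|\}$ is below $10^{-6}$. Our first result is that $c=1/100$ is admissible. Throughout, $kA$ denotes the $k$-fold sumset.

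\begin{theorem}\label{thm:explicit}
There are arbitrarily large finite sets $A\subseteq\R$ with
$$|AA+A+A|\le |A|^{1.99}.$$
In fact, the same sets satisfy $|AA+kA|\le|A|^{1.99}$ for every $k\le 10^{10}$.
\end{theorem}

The range of $k$ suggests that extra summands cost very little. To measure their cost, define the optimal saving $c_k$ by
$$2-c_k=\liminf_{A\subset\R,\ |A|\to\infty}\frac{\log|AA+kA|}{\log|A|}.$$
It is observed in \cite{RSW} that $c_k>0$ for every $k$. The argument indicated there gives $c_k\gg1/k$, and a more economical choice of its parameters gives $c_k\ge(\log k)^{-1+o(1)}$. Our second result identifies the true order of magnitude.

\begin{theorem}\label{thm:order}
For all $k\ge3$ we have $c_k\asymp 1/\log\log k$. More precisely, as $k\to\infty$,
$$\frac{\frac16\log\frac95-o(1)}{\log\log k}\le c_k\le\frac{4\log2+o(1)}{\log\log k}.$$
\end{theorem}

When $j\le k$, a translate of $AA+jA$ lies in $AA+kA$. Hence $1\ge c_1\ge c_2\ge\cdots$, and the first assertion of Theorem \ref{thm:order} follows from the second. For the same reason, it is enough to prove Theorem \ref{thm:explicit} for $k=10^{10}$.

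\subsection*{The gap between \texorpdfstring{$\R$}{R} and \texorpdfstring{$\Z$}{Z}}
An argument of Shakan \cite{Shakan} gives $|AA+A|\gg|A|^2$ for $A\subset\Z$, and the set $A=\{1,\dots,N\}$ has $|AA+kA|\le N^2+kN$. The lower limit above, taken over sets of integers, therefore equals $2$ for every $k$. That the real and integer exponents differ was pointed out in \cite{RSW}, and we can now say by how much.

\begin{corollary}
For $k\ge3$, the expanding exponents of $xy+z_1+\dots+z_k$ over $\Z$ and over $\R$ differ by $\Theta(1/\log\log k)$.
\end{corollary}

\section*{Construction}

The sets in \cite{RSW} are products of a box of units and a box of algebraic integers. We instead select the algebraic integers in a box which have an unusually large common divisor with a fixed ideal, or unusually small conjugates. These properties pass to products, and after a suitable dilation they survive the addition of $k$ further elements. Over $\Z$, the combination of many small prime factors with a dilation is the idea behind the construction in \cite{RRSS}. The use of small prime ideals for the sum-product problem was suggested in \cite{BSSZ} and carried out in \cite{ZZW}. We count both $A$ and $AA+kA$ by volume, with almost no loss, so that neither the class number nor the regulator appears.

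\subsection*{The fields}
We need fields with many prime ideals of small norm, and with small \emph{root discriminant} $D=\Delta_K^{1/[K:\Q]}$. Following Hajir, Maire and Ramakrishna \cite{HMR} and Sawin \cite{Sawin}, we impose residue degree two in a Golod--Shafarevich tower. The form of the Golod--Shafarevich inequality below takes account of finite subgroups. We claim no novelty for the method, but include a proof. Put
$$\psi_j(t)=jt-1+(1+t)^{-j}.$$

\begin{lemma}\label{lem:tower}
Let $\max\{5,\sqrt x+1\}\le y\le x$. Let $g$ be the number of primes up to $y$, and $g'$ the number in $(y,x]$. Set $e_2=4$, $e_p=2$ for $2<p\le y$, and $e_p=1$ for $y<p\le x$. Suppose that
\begin{equation}\label{eq:GS}
1-gt+\psi_3(t)+(g-1)\psi_2(t)+g'\psi_1(t)\le0
\end{equation}
for some $t\in(0,1)$. Then there are totally real fields of arbitrarily large degree, with root discriminant
$$D=4\prod_{2<p\le y}\sqrt p,$$
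in which every prime ideal above a prime $p\le x$ has ramification index $e_p$ and norm $p^2$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the maximal totally real pro-$2$ extension of $\Q$ which is unramified at all $p>y$ and has elementary abelian decomposition groups at all $p\le x$. Put $G=\Gal(\mathcal L/\Q)$. The quadratic subfields of $\mathcal L$ generate $M=\Q(\sqrt p:p\le y)$, so the Frattini quotient $G/\Phi(G)=\Gal(M/\Q)$ has rank $g$.

For $p\le y$, the completion of $\mathcal L$ at $p$ lies in the compositum of the quadratic extensions of $\Q_p$. For $y<p\le x$, it lies in the unramified quadratic extension. In each case equality holds already for $M$. Indeed, $2,3,5$ generate $\Q_2^\times$ modulo squares, and the least quadratic non-residue of an odd prime $p$ is a prime below $\sqrt p+1$. Thus the decomposition group $G_p$ injects into $G/\Phi(G)$, and its rank $j_p$ is $3$, $2$ or $1$ according as $p=2$, $2<p\le y$ or $y<p\le x$.

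Every number field between $M$ and $\mathcal L$ therefore has the stated ramification indices and norms. Its root discriminant is $D$, because the odd primes are tame and the completion at $2$ is unramified over $\Q_2(\zeta_8)$, which has degree $4$ and discriminant $2^8$. It remains to show that $G$ is infinite. Suppose that it is finite.

Write $G=F/N$, with $F$ the free pro-$2$ group on $f_1,\dots,f_g$. For each $p\le x$, lift a basis of $G_p$ to a set $T_p\subset F$. We claim that $N$ is generated, as a closed normal subgroup, by the elements
\begin{equation}\label{eq:relations}
z^2,\quad [z,z']\qquad(z,z'\in T_p,\ p\le x).
\end{equation}
If not, these elements lie in a subgroup $N'$ of index two in $N$ which is closed and normal in $F$. Then $\widetilde G=F/N'$ is a central extension of $G$ by $\{\pm1\}$ which splits over each $G_p$ with $p\le x$. The obstruction to lifting $\Gal(\overline\Q/\Q)\to G$ to $\widetilde G$ lies in the Brauer group of $\Q$. It vanishes at $p\le x$ by the splitting, and at every other place because that place is unramified in $\mathcal L$. By the Albert--Brauer--Hasse--Noether theorem, a lift exists.

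Let $b$ be the product of the primes $p>y$ at which the lift ramifies. After twisting by the character of $\Q(\sqrt{\pm b})$, with the appropriate sign, the lift is unramified at all $p>y$ and trivial on complex conjugation. It is surjective since $N\subseteq\Phi(F)$, and its decomposition group at $p\le x$ lies in $G_p\times\{\pm1\}$. This contradicts the maximality of $\mathcal L$ and proves the claim.

Let $R=\mathbb F_2[G]$, let $I$ be its augmentation ideal, and put $a_m=\dim R/I^m$. The Fox derivative $\partial\colon F\to R^g$ sends the $f_i$ to the standard basis and satisfies $\partial(zz')=\partial z+z\partial z'$. The surjection $R^g\to I$ given by $(r_i)\mapsto\sum r_i(f_i-1)$ sends $\partial z$ to $z-1$, and its kernel is generated by the derivatives of the relations \eqref{eq:relations} (see \cite[Chapter 7]{Koch}). It maps $(I^m)^g$ onto $I^{m+1}$, so these derivatives also generate the kernel of $(R/I^m)^g\to I/I^{m+1}$. Define
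$$\beta_{p,m}\colon(R/I^m)^{T_p}\to R/I^{m+1},\qquad (r_z)\mapsto\sum_{z\in T_p}r_z(z-1).$$
The derivative of a relation involving only $T_p$ has the form $\sum r_z\partial z$ with $\sum r_z(z-1)=0$. Comparing dimensions, we find that
\begin{equation}\label{eq:dimensions}
ga_m-a_{m+1}+1\le\sum_{p\le x}\dim\ker\beta_{p,m}=\sum_{p\le x}\bigl(j_pa_m-a_{m+1}+\dim\operatorname{coker}\beta_{p,m}\bigr).
\end{equation}

By the theorem of Jennings and Quillen \cite{Jennings,Quillen}, there are elements $z_i\in G$, with positive integer weights, such that the ordered products $\prod(z_i-1)^{\delta_i}$ with $\delta_i\in\{0,1\}$ and total weight at least $m$ form a basis of $I^m$. The order is arbitrary, and the elements of weight one may be any lift of a basis of $G/\Phi(G)$. Include the images of $T_p$ among them and place these last. Then $\operatorname{coker}\beta_{p,m}$ is spanned by the products of weight at most $m$ which avoid $T_p$. Writing $a(t)=\sum_{m\ge0}a_{m+1}t^m$, we obtain
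$$\sum_{m\ge0}t^m\dim\operatorname{coker}\beta_{p,m}\le(1+t)^{-j_p}a(t).$$
Multiplying \eqref{eq:dimensions} by $t^m$ and summing now gives
$$\frac1{1-t}\le\Bigl(1-gt+\sum_{p\le x}\psi_{j_p}(t)\Bigr)a(t),$$
which contradicts \eqref{eq:GS}.
\end{proof}

\subsection*{Counting by volume}
For a totally real field $K$ with embeddings $\sigma_1,\dots,\sigma_d$, we view $\cO_K$ as a lattice in $\R^d$ of covolume $D^{d/2}$. The next estimate uses Poisson summation together with the lower bound for norms in the dual lattice, a classical combination (see Skriganov \cite{Skriganov}). We need it to be uniform in $d$.

\begin{lemma}\label{lem:cube}
Let $T>5$ and $\ell\ge TD$. The number of points of $\cO_K$ in any axis-parallel cube of side $\ell$ lies between $(1-5/T)^d\ell^dD^{-d/2}$ and $(1+5/T)^d\ell^dD^{-d/2}$.
\end{lemma}

\begin{proof}
Rescale so that the cube has side $1$. The dual lattice is then $\ell$ times the inverse different, so each of its non-zero points $\xi$ satisfies $\prod|\xi_i|\ge(\ell/D)^d\ge T^d$. In particular, each half-open cube of the grid $T\Z^d$ contains at most one dual point.

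Let $f_\pm$ be the indicator of the centred interval of length $1\pm4/T$, convolved twice with the uniform probability density on $[-1/T,1/T]$. Then $0\le f_-\le1_{(-1/2,1/2)}$ and $f_+\ge1_{[-1/2,1/2]}$. Moreover $|\omega\widehat f_\pm(\omega)|\le\pi^{-1}\min\{1,(T/2\pi\omega)^2\}$. Summing over the non-zero dual points,
$$\sum_{\xi\ne0}\prod_i|\widehat f_\pm(\xi_i)|\le T^{-d}\sum_{\xi\ne0}\prod_i|\xi_i\widehat f_\pm(\xi_i)|\le T^{-d}\Bigl(\frac2\pi\Bigl(1+\sum_{n\ge1}\frac1{4\pi^2n^2}\Bigr)\Bigr)^d\le T^{-d}.$$
Apply Poisson summation to the appropriate translate of $\prod_if_\pm(z_i)$. The number of points, divided by $\ell^dD^{-d/2}$, lies between $(1-4/T)^d-T^{-d}$ and $(1+4/T)^d+T^{-d}$, which implies the lemma.
\end{proof}

\subsection*{The set}
Write $s(u)=\log\frac{(1+u)^2}{1+2u}$, which is increasing for $u\ge0$.

\begin{proposition}\label{prop:set}
Assume the hypotheses and notation of Lemma \ref{lem:tower}. Let $n_p$, for $p\le x$, be positive integers with $n_2$ even. Let $k$ and $E$ be positive integers with $kE\ge5000D$. Put
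$$Q=\prod_{p\le x}p^{2n_p/e_p},\qquad u_p=n_p(1-p^{-2}),\qquad Y=\log E,$$
and
\begin{align*}
S&=\log2+s(Y)+\sum_{p\le x}\frac{s(u_p)}{2e_p}-\frac12\log D-\frac1{100},\\
H&=\log(2000k)+\frac34\log Q+\frac32Y+\log(1+Y)+\sum_{p\le x}\frac{\log(1+u_p)}{2e_p}-\frac12\log D.
\end{align*}
If $S>0$, then there are arbitrarily large finite sets $A\subseteq\R$ with $|AA+kA|\le|A|^{2-S/H}$.
\end{proposition}

\begin{proof}
Take a field $K$ from Lemma \ref{lem:tower} whose degree $d$ is large in terms of all the other parameters. Implied constants in this proof may depend on those parameters. There are $d/(2e_p)$ prime ideals above each $p\le x$, and the ideal $\fq=\prod_{p\le x}\prod_{\fp\mid p}\fp^{n_p}$ satisfies $\fq^2=Q\cO_K$. Put $\epsilon=10^{-3}$ and $X=kQE/\epsilon$.

Embed $\cO_K$ diagonally in $\R^d\times(\cO_K/Q\cO_K)$. On this space, let $\mu$ be $D^{-d/2}$ times the product of Lebesgue measure and the uniform probability measure. For $j\in\{1,2\}$, define
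$$w_j(z,\alpha)=\Nm(\alpha\cO_K+\fq^j)\prod_{i=1}^d\frac{X^j}{\max\{|z_i|,X^j\}},\qquad
Z_j=\frac{2X^j(1+jY)}{\sqrt D}\prod_{p\le x}(1+ju_p)^{1/(2e_p)}.$$
By a \emph{$j$-cell} we mean the product of a half-open cube of the grid $\epsilon X^j\Z^d$ with a single residue class. We use four facts.
\begin{itemize}
\item A $j$-cell $C$ contains between $(1-\epsilon)^d\mu(C)$ and $(1+\epsilon)^d\mu(C)$ elements of $\cO_K$. This follows from Lemma \ref{lem:cube} with $T=5000$, since $\epsilon X^j/Q\ge5000D$.
\item On a $j$-cell, $w_j$ varies by a factor of at most $(1+\epsilon)^d$.
\item For $a,b\in\cO_K$ we have $w_2(ab)\ge w_1(a)w_1(b)$, as this holds for each factor separately.
\item Let $\fp\mid p$ and $q=p^2$. For a uniformly random class $\alpha$, the exponent of $\fp$ in $\alpha\cO_K+\fq^j$ equals $m<jn_p$ with probability $(1-1/q)q^{-m}$, and equals $jn_p$ with probability $q^{-jn_p}$. So the corresponding factor of the norm has mean $1+ju_p$. These factors are independent for distinct $\fp$.
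\end{itemize}

Let $\Omega=[-EX,EX)^d\times(\cO_K/Q\cO_K)$, which is a union of $1$-cells. The last fact and direct integration give $\int_\Omega w_1\,d\mu=Z_1^d$. Under the probability measure $Z_1^{-d}w_1\,d\mu$ on $\Omega$, the function $\log w_1$ is a sum of independent terms. The term belonging to $\fp$ is a mixture of the uniform distribution on $\{0,\log q,\dots,n_p\log q\}$ and a point mass at the largest value. The term belonging to a real coordinate is a mixture of the uniform distribution on $[-Y,0]$ and a point mass at $0$. Hence $\log w_1$ stochastically dominates a variable which is symmetric about $\log W_0$, where
$$W_0=(Q^{1/4}E^{-1/2})^d.$$
At least half of the integral therefore comes from points with $W_0\le w_1\le Q^{d/2}$. Splitting this range into $O(d)$ dyadic pieces, we find $W\in[W_0,Q^{d/2}]$ with
$$\mu(\Omega\cap\{w_1\ge W\})\gg\frac{Z_1^d}{dW}.$$
The $1$-cells meeting this set contain $\gg(1-\epsilon)^dZ_1^d/(dW)$ algebraic integers. As $d$ is large, we may choose among them a set $B$ with
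$$|B|=\bigl\lceil e^{-3\epsilon d/2}Z_1^d/W\bigr\rceil.$$
We have $B\subset\Omega$, and $w_1\ge(1+\epsilon)^{-d}W$ on $B$. Since $Z_1\ge2Q$, the size of $B$ tends to infinity with $d$. Also $|B|\le Z_1^d/W_0=e^{Hd}$.

Now set $A=\sigma_1(B)/Q$. The elements of $AA+kA$ correspond bijectively to the values of $ab+Qc$ with $a,b\in B$ and $c\in kB$. Adding $Qc$ does not change the residue class, and it moves each real coordinate by at most $kQEX=\epsilon X^2$. Therefore
$$w_2(ab+Qc)\ge(1+\epsilon)^{-d}w_1(a)w_1(b)\ge(1+\epsilon)^{-3d}W^2.$$
On the whole $2$-cell containing $ab+Qc$ we thus have $w_2\ge(1+\epsilon)^{-4d}W^2$. This cell lies in the region where $|z_i|\le(E^2+2\epsilon)X^2$ for all $i$, over which $w_2$ has integral at most $(1+2\epsilon)^dZ_2^d$. This bounds the total measure of these cells, and the first fact gives
$$|AA+kA|\le\frac{e^{7\epsilon d}Z_2^d}{W^2}\le e^{10\epsilon d}\Bigl(\frac{Z_2}{Z_1^2}\Bigr)^d|A|^2=e^{-Sd}|A|^2\le|A|^{2-S/H}.\qedhere$$
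\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Take $y=60$ and $x=200$, so that $g=17$ and $g'=29$. At $t=1/8$, the left side of \eqref{eq:GS} is
$$1-\frac{17}8+\frac{451}{5832}+16\cdot\frac{13}{324}+29\cdot\frac1{72}=-\frac{17}{5832}<0.$$
The sums of $\log p$ over the ranges $2<p\le7$, $7<p<60$ and $60<p<200$ are $4.653\ldots$, $43.660\ldots$ and $139.555\ldots$ respectively. In particular $12.77<\frac12\log D<12.78$. Take $k=10^{10}$ and $E=10^{28}$, so that $kE\ge5000D$, and choose the $n_p$ as follows.
$$\begin{array}{c|c|c|c|c|c|c}
\text{range}&\sum 1/(2e_p)&n_p&u_p\ge&s(u_p)\ge&\log(1+u_p)\le&\text{part of }\log Q\le\\ \hline
p\le7&7/8&24&18&2.277&3.22&120.1\\
7<p<60&13/4&9&8.9&1.651&2.31&393.0\\
60<p<200&29/2&5&4.99&1.184&1.80&1395.6
\end{array}$$
We have $Y=64.472\ldots$ and $\log2+s(Y)>4.189$. Consequently
\begin{align*}
S&>4.189+24.526-12.78-0.01>15.9,\\
H&<30.7+1431.6+96.8+4.2+36.5-12.7<1590.
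\end{align*}
Thus $S/H>1/100$, and Proposition \ref{prop:set} completes the proof.
\end{proof}

\begin{proof}[Proof of the first inequality in Theorem \ref{thm:order}]
For large $k$, take $x=\log k\log\log k$ and $y=x^{2/3}$. Since $\psi_j(t)\le6t^2$ for $j\le3$, the left side of \eqref{eq:GS} at $t=2/g$ is at most $-1+24x/g^2<0$. We have $\log D=O(x^{2/3})=o(\log k)$, so Proposition \ref{prop:set} applies with $E=1$ and all $n_p=2$. By the prime number theorem,
$$S=\Bigl(\frac12\log\frac95+o(1)\Bigr)\frac x{\log x},\qquad H=(3+o(1))x.$$
The inequality follows from $c_k\ge S/H$ and $\log x\sim\log\log k$.
\end{proof}

\section*{Lower bound}

We now show that $AA+kA$ cannot be much smaller than in the construction. The reason is that a set with few $k$-fold sums obeys a divisor bound. Estimates of this kind go back to Chang \cite{Chang}, who considered generalised arithmetic progressions. We prove the following version.

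\begin{proposition}\label{prop:hyperbola}
There are numbers $\beta_k=(\log2+o(1))/\log\log k$ such that, for all large $k$, every finite subset $U_*$ of the hyperbola $\{(z,1/z):z\in\CC^\times\}$ satisfies $|U_*|\le|kU_*|^{\beta_k}$.
\end{proposition}

\begin{proof}[Proof of the second inequality in Theorem \ref{thm:order}]
For $n\ne0$, apply Proposition \ref{prop:hyperbola} to the set $\{(a,b/n):a,b\in A,\ ab=n\}$. It shows that $n$ has at most $|kA|^{2\beta_k}$ representations as a product of two elements of $A$. Hence
\begin{equation}\label{eq:lower}
(|A|-1)^2\le|AA|\,|kA|^{2\beta_k}\le|AA+kA|^{1+2\beta_k},
\end{equation}
and so $c_k\le4\beta_k$.
\end{proof}

The rest of this section proves Proposition \ref{prop:hyperbola}. We pass to an extremal subset, in the manner of Petridis \cite{Petridis}, and show that no absolute value can vary much on it. The splitting of a set by valuations is in the spirit of P\'alv\"olgyi and Zhelezov \cite{PZ}.

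We may assume that $|U_*|\ge2$. Consider the $\Q$-algebra generated by the coordinates of the points of $U_*$ and the inverses of their non-zero differences. By the Nullstellensatz, it has a homomorphism to a number field $L$. This map preserves the hyperbola, is injective on $U_*$, and does not increase $|kU_*|$. We may therefore assume that $U_*\subset L^2$. Put
$$V=|kU_*|,\qquad P=\Bigl\lfloor\frac{\log k}{(\log\log k)^5}\Bigr\rfloor,\qquad\lambda=\log_2P,\qquad\gamma=P^{-4},\qquad\eta=\gamma/\lambda.$$
Throughout, $k$ and hence $P$ are larger than a suitable absolute constant.

For some $0\le j<k$, the set $Z_*=jU_*$ satisfies $|Z_*+U_*|\le V^{1/k}|Z_*|$, where $0U_*=\{0\}$. Choose non-empty sets $Z\subseteq Z_*$ and $U\subseteq U_*$ which minimise
$$\frac{|Z+U|}{|Z|^{1-\eta}|U|^\gamma}.$$
The minimum is at least $|U|^{-\gamma}$ and at most $V^{1/k+\eta}|U_*|^{-\gamma}$, so
\begin{equation}\label{eq:large}
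|U_*|\le|U|\,V^{P^4/k+1/\lambda}.
\end{equation}
Let $\mu$, $\rho$ and $\nu$ now denote the uniform probability measures on $Z$, $U$ and $Z+U$. By minimality,
\begin{equation}\label{eq:minimal}
\nu(Z'+U')\ge\mu(Z')^{1-\eta}\rho(U')^\gamma\ge\mu(Z')\rho(U')^\gamma\qquad(Z'\subseteq Z,\ U'\subseteq U).
\end{equation}
For a place $v$ of $L$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value on $\Q$.

\begin{lemma}\label{lem:tail}
Fix a place $v$ and one of the two coordinates. For $u\in L^2$, let $\|u\|$ be the absolute value of that coordinate at $v$, and put $\tau(r)=\rho(\{u:\|u\|>r\})$. Suppose that $r>0$ and that $\theta=\tau(r)$ lies in $(0,1/2]$. Let $R=1$ if $v$ lies above a prime $p>2P$, and let $R=P^5/\theta$ otherwise. Then $\tau(Rr)<\theta/2$.
\end{lemma}

When $R=1$ the conclusion is impossible, so in that case the lemma says that $\tau$ takes no value in $(0,1/2]$.

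\begin{proof}
Suppose that $\tau(Rr)\ge\theta/2$. Put $U_0=\{u\in U:\|u\|\le r\}$ and $U_1=\{u\in U:\|u\|>Rr\}$, so that $\rho(U_0)=1-\theta$ and $\rho(U_1)\ge\theta/2$. We will twice use the implication
\begin{equation}\label{eq:small}
q\ge(1-\theta)^{2\lambda}\ \text{ and }\ q\bigl((1-\theta)^\gamma+(\theta/8)^\gamma\bigr)\le1\quad\Longrightarrow\quad\theta\ge1/P.
\end{equation}
Indeed, if $\theta<1/P$ then $q\ge1/2$, and the product on the left is at least $1-3\lambda\theta+\frac12\sqrt{\theta/8}>1$.

\emph{Case 1: $v$ is non-archimedean.} Then $\Gamma=\{u\in L^2:\|u\|\le r\}$ is a subgroup containing $U_0$. Each element of $U_1$ has order greater than $2P$ modulo $\Gamma$, because $|j|_v\ge1/R$ for $1\le j\le2P$. By \eqref{eq:minimal}, every coset $C$ of $\Gamma$ satisfies
\begin{equation}\label{eq:coset}
\nu(C)\ge(1-\theta)^\gamma\mu(C)^{1-\eta}.
\end{equation}
Let $C_0$ be a coset for which $q=\mu(C_0)$ is largest. Summing \eqref{eq:coset} gives $1\ge(1-\theta)^\gamma q^{-\eta}$, so $q\ge(1-\theta)^\lambda\ge1/P$. The sets $(Z\cap C_0)+U_0$ and $(Z\cap C_0)+U_1$ are disjoint, and so \eqref{eq:minimal} and \eqref{eq:small} give $\theta\ge1/P$.

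As $C$ varies, the sets $(Z\cap C_0)+(U_1\cap C)$ are also disjoint. Hence
$$1\ge q\sum_C\rho(U_1\cap C)^{1/2}\ge\frac{q\,\rho(U_1)}{\max_C\rho(U_1\cap C)^{1/2}},$$
and some coset $C_1$ has $\rho(U_1\cap C_1)\ge1/(4P^4)$. Both $\rho(U_1\cap C_1)^\gamma$ and $\rho(U_0)^\gamma$ are then at least $1-P^{-3}$. By \eqref{eq:minimal},
$$\nu(C)\ge(1-P^{-3})\max\{\mu(C),\mu(C-C_1)\}$$
for every coset $C$. Summing over $C$, we obtain
$$1\ge(1-P^{-3})\Bigl(1+\sum_C\max\{0,\mu(C-C_1)-\mu(C)\}\Bigr).$$
The cosets $C_0+jC_1$ with $0\le j\le2P$ are distinct, so one of them has $\mu$-measure at most $1/(2P)$. Telescoping from $C_0$ to that coset shows that the last sum is at least $q-1/(2P)\ge1/(2P)$. This is a contradiction.

\emph{Case 2: $v$ is archimedean.} Take the real or imaginary part of the chosen coordinate at $v$, with a suitable sign, and divide by $r$. This gives an additive map $\varphi\colon L^2\to\R$ such that $|\varphi|\le1$ on $U_0$, and $\varphi\ge R/2$ on a set $U_1'\subseteq U_1$ with $\rho(U_1')\ge\theta/8$.

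Consider a periodic family of closed intervals, of period $R/4$, separated by gaps of length $3$. By averaging, we may translate it so that the parts $Z_i$ of $Z$ which $\varphi$ maps into the individual intervals satisfy
$$\sum_i\mu(Z_i)\ge1-12/R\ge1-\gamma\theta\ge(1-\theta)^\gamma.$$
The sets $Z_i+U_0$ are disjoint. With $q=\max_i\mu(Z_i)$, inequality \eqref{eq:minimal} gives $1\ge(1-\theta)^{2\gamma}q^{-\eta}$, so $q\ge(1-\theta)^{2\lambda}\ge P^{-2}$.

Let $[a,b]$ be an interval attaining $q$, and put $Z^-=Z\cap\{\varphi\le b\}$ and $Z^+=Z\cap\{\varphi\ge a\}$. Since $b+1<a+R/2$, the sets $Z^-+U_0$ and $Z^++U_1'$ are disjoint. Therefore
$$1\ge\mu(Z^-)(1-\theta)^\gamma+\mu(Z^+)(\theta/8)^\gamma.$$
As $\mu(Z^\pm)\ge q$, it follows from \eqref{eq:small} that $\theta\ge1/P$, and so both powers are at least $1-P^{-3}$. But $\mu(Z^-)+\mu(Z^+)=1+q\ge1+P^{-2}$, which is again a contradiction.
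\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hyperbola}]
Let $(z,1/z)$ be a uniformly random point of $U$, and let $m_v>0$ be a median of $|z|_v$. We apply Lemma \ref{lem:tail} to the first coordinate starting from $r=m_v$, and to the second starting from $r=1/m_v$. If $v$ lies above a prime $p>2P$, it shows that $|z|_v=m_v$ throughout $U$.

At any other place, put $r_1=m_v$ and $r_{j+1}=2^{j+1}P^5r_j$. Then $\tau(r_j)\le2^{-j}$ by induction: if $\tau(r_j)\le2^{-j-1}$ the next step is trivial, and otherwise it follows from the lemma. Arguing in the same way with $1/z$, we get
$$\mathbb E\,\bigl|\log(|z|_v/m_v)\bigr|\le2\sum_{j\ge1}2^{-j}\log(2^{j+1}P^5)\ll\log P.$$

Recall the Weil height
$$h(\alpha)=\sum_v\frac{[L_v:\Q_v]}{[L:\Q]}\log^+|\alpha|_v.$$
The weights of the places above any one place of $\Q$ sum to $1$. We have $h(\alpha-\alpha')\le h(\alpha)+h(\alpha')+\log2$, and $h(1/\alpha)=h(\alpha)$ for $\alpha\ne0$. There are $O(P/\log P)$ primes up to $2P$, so $\mathbb E\,h(z/z')\ll P$ for an independent copy $z'$ of $z$. Fixing a suitable $z'$ and applying Markov's inequality, we obtain a set $\mathcal S$ of at least $|U|/2$ ratios $z/z'$, all of whose differences have height at most $CP$. Here $C$ is an absolute constant.

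Let $m=\lceil(\log\log k)^2\rceil$, and let $\ell$ be the least integer greater than $me^{CmP}$. We claim that the $|\mathcal S|^m$ sums
$$s_0+\ell s_1+\dots+\ell^{m-1}s_{m-1}\qquad(s_j\in\mathcal S)$$
are distinct. If not, then $\sum_{j\le J}\ell^j\delta_j=0$ for some $1\le J<m$ and some $\delta_j\in\mathcal S-\mathcal S$ with $\delta_J\ne0$. At every archimedean place this gives $\ell\le m\max_{j<J}|\delta_j/\delta_J|_v$. Taking logarithms and averaging over these places,
$$\log\ell\le\log m+h(1/\delta_J)+\sum_{j<J}h(\delta_j)\le\log m+CmP,$$
contrary to the choice of $\ell$.

After multiplication by $z'$, these sums are first coordinates of points of $k'U$, where
$$k'=1+\ell+\dots+\ell^{m-1}\le e^{O(m^2P)}\le k.$$
Hence $(|U|/2)^m\le V$, and \eqref{eq:large} gives $|U_*|\le2V^{1/m+P^4/k+1/\lambda}$. Finally $V>k$, because $|U_*|\ge2$. We may therefore take
$$\beta_k=\frac1\lambda+\frac1m+\frac{P^4}k+\frac{\log2}{\log k}=\frac{\log2+o(1)}{\log\log k}.\qedhere$$
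\end{proof}

\section*{Variants}

For non-negative integers $i$ and $j$, the set $(A+i)(A+j)$ lies in a translate of $AA+(i+j)A$. Theorems \ref{thm:explicit} and \ref{thm:order} therefore also sharpen the results of \cite{RSW} on products of shifts.

\begin{theorem}
There is an absolute constant $c>0$ such that, for each $k\ge3$, there are arbitrarily large finite sets $A\subseteq\R$ with
$$\max_{i,j\in\{0,1,\dots,k\}}|(A+i)(A+j)|\le|A|^{2-c/\log\log k}.$$
For $k\le10^9$, the exponent may be taken to be $1.99$.
\end{theorem}

The proof of \eqref{eq:lower} applies to complex sets, and its first inequality involves only $AA$ and $kA$. Thus Theorem \ref{thm:order} remains true over $\CC$, and also with $\max\{|AA|,|kA|\}$ in place of $|AA+kA|$.

We have not determined $c_k$ for any fixed $k$. The tower used for Theorem \ref{thm:explicit} was chosen to be easy to verify, and we expect other towers to give modest improvements. The two constants in Theorem \ref{thm:order} are roughly $0.098$ and $2.77$, and we do not know whether $c_k\log\log k$ converges.

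\end{document}
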